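\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{``Theorem''}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}_+}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dom}{\mathcal{D}_\gamma}
\newcommand{\gc}{\gamma_{\mathrm{c}}}
\newcommand{\gcs}{\gamma_{\mathrm{c},0}}
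\DeclareMathOperator{\sgn}{sgn}

\title{A direct proof of the recurrence classification\\
for stochastic billiards with Markovian reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle travels along straight lines in the domain $|y|\le x^\gamma$,
$0<\gamma<1$, and leaves the boundary at a random angle whose law depends on
the angle of arrival. Da Costa, Menshikov and Wade found the value of $\gamma$
that separates recurrence from transience, by way of a general theory of Markov
chains on half-strips. We give a short, self-contained proof that needs no such
theory. A flight from horizontal position $z$ is a smooth function of
$z^{\gamma-1}$, and the classification follows from one Taylor expansion in this
variable. The same expansion gives recurrence at the critical value for smooth
reflection densities. We also show that the critical value is always positive.
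\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Overview}

Stochastic billiards describe a molecule of a rarefied gas, or a ray of light,
scattered by rough walls. In this paper the walls bound the generalized
parabolic domain
\[
 \dom := \{(x,y)\in\RP\times\R : |y|\le x^\gamma\}, \qquad 0<\gamma<1,
\]
where $\RP:=[0,\infty)$. A particle that reaches the boundary at angle $\alpha$
to the normal departs at an angle drawn from $\cK(\alpha,\,\cdot\,)$, for a given
Markov kernel $\cK$, and flies straight to its next collision. The widening of
the domain pushes the particle outwards, and the question is whether this is
enough to carry it to infinity. Write $\varpi$ for the invariant density of
$\cK$. The main result of da Costa, Menshikov and
Wade~\cite[Theorems~3.2 and~3.4]{dcmw} has the following form.

\begin{theorem*}
If $\cK$ is sufficiently regular and $\tan\beta$ has mean zero under $\varpi$,
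then there is a threshold $\gc$, given by a formula in terms of $\cK$, with
recurrence for $\gamma<\gc$ and transience for $\gamma>\gc$.
\end{theorem*}

Our purpose is to give a simpler proof. The precise statements are
Theorems~\ref{thm:strict} and~\ref{thm:general}, which contain the two theorems
of~\cite{dcmw} in full. We prove them together, in three steps.

First, the ratio of successive horizontal positions, and the next incoming
angle, depend on the current position $z$ only through $\eps=z^{\gamma-1}$, and
they are smooth at $\eps=0$. All the asymptotic geometry, including the
derivative estimate needed to change variables, is therefore an instance of
Taylor's theorem.

Second, some Ces\`aro mean of the powers of $\cK$ is a strict contraction on
bounded functions of mean zero. So a geometric series solves the Poisson
equation for $\cK$, with no continuity required of the data.

Third, we expand, path by path, the increment of
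\[
 \log z+\eps\,\psi(\alpha)+\eps^2\varphi(\alpha),
\]
and of its analogue with a power of $z$ in place of the logarithm. The function
$\psi$ cancels the drift at order $\eps$, and $\varphi$ makes the drift at order
$\eps^2$ independent of $\alpha$. The sign of the remaining constant gives the
classification.

Section~\ref{sec:earlier} compares this with earlier work.
Section~\ref{sec:billiards} states the results and Section~\ref{sec:proofs}
proves them. Two elementary tools, on the Poisson equation and on
supermartingales, are proved in Appendices~\ref{sec:poisson}
and~\ref{sec:criteria}. Nothing from~\cite{dcmw} is assumed in the proofs. The
deepest facts that we quote are the Arzel\`a--Ascoli theorem and the convergence
of non-negative supermartingales.

\subsection{Earlier work: billiards, half-strips, and correctors}
\label{sec:earlier}

For independent reflections, the phase transition was found by Menshikov,
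Vachkovskaia and Wade~\cite{mvw}; see also~\cite[Ch.~6]{mpw}. There the rescaled
position $z^{1-\gamma}$ is a Markov chain of the kind classified by
Lamperti~\cite{lamp}. With Markovian reflections one must also record the angle,
and the pair is a Markov chain on a half-strip. Lamperti's problem on
half-strips with finite cross-section was solved by Georgiou and Wade~\cite{gw}
and by Lo and Wade~\cite{lw}.

The proof in~\cite{dcmw}, which is the only earlier proof known to us, begins by
extending~\cite{gw,lw} to compact cross-sections. Chains with vanishing drift
are treated by a Lyapunov function, using the Fredholm alternative and
truncation of large jumps. General chains are then transformed into chains with
vanishing drift, whose coefficients are found by disintegration. Finally the
hypotheses of this theory are verified for the billiards process, which includes
a tail bound for long flights from near the apex. Our proof needs no Fredholm
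theory, truncation, transformed chain, disintegration or tail bound. The
half-strip theorems of~\cite{dcmw} have uses beyond billiards, since they allow
unbounded jumps and give moments of passage times, and we do not reprove them.

Several of our ingredients are borrowed. The chord equation~\eqref{eq:chord} is
the starting point of the geometry in~\cite{mvw,mpw,dcmw}, and the change of
variables for the incoming angle is made in~\cite{dcmw}. Two Poisson equations
also appear in~\cite{lw,dcmw}, one at each stage of the reduction. Putting both
correctors into one function is the classical perturbed test function
method~\cite{bp,kushner}. Lemma~\ref{lem:poisson} combines the
Krylov--Bogolyubov averaging argument with the easy direction of the uniform
ergodic theorem~\cite{lin}. The variance identity in Lemma~\ref{lem:psi} is the
usual one from martingale approximation~\cite{gl}, and Lemma~\ref{lem:criteria}
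is a form of the standard Lyapunov criteria~\cite{lamp,mpw}.

\section{Stochastic billiards}
\label{sec:billiards}

\subsection{The model}

We use the model and sign conventions of~\cite[\S3.1]{dcmw}. Let
$S:=[-\frac\pi2,\frac\pi2]$, fix $\theta_0\in(0,\frac\pi2)$, and put
$S_0:=[-\theta_0,\theta_0]$. At the boundary point $(z,jz^\gamma)$, $j=\pm1$, the
inward unit normal is $(\sin\theta(z),-j\cos\theta(z))$, where
\[
 \theta(z):=\arctan(\gamma z^{\gamma-1}) \text{ for } z>0,
 \qquad \theta(0):=\pi/2 .
\]
Let $Z_n$ be the horizontal coordinate of the $n$th collision. Let
$\alpha_n\in S$ be the incoming angle, measured from the normal and counted
positive when the particle arrives from the side of the normal line that
contains the apex. Given the past, the outgoing angle $\beta_n$ has law
$\cK(\alpha_n,\,\cdot\,)$, except that it is uniform on $S_0$ if $Z_n=0$. The
particle leaves $(Z_n,jZ_n^\gamma)$ in the direction
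\begin{equation}
\label{eq:direction}
 (\sin\phi,-j\cos\phi), \qquad \phi=\beta_n+\theta(Z_n),
\end{equation}
and travels until it meets the boundary again. It does so unless $\phi=\pi/2$,
which has probability zero under the assumptions below. When the flight joins
opposite branches of the boundary, comparing~\eqref{eq:direction} with the
normal at its endpoint gives
\begin{equation}
\label{eq:incoming}
 \alpha_{n+1}=\beta_n+\theta(Z_n)+\theta(Z_{n+1}).
\end{equation}
We shall not need a formula for $\alpha_{n+1}$ after any other flight.

By the symmetry of $\dom$, the process $\xi_n:=(Z_n,\alpha_n)$ is a
time-homogeneous Markov chain on $\RP\times S$. Its initial state is arbitrary,
and $\Exp_{z,\alpha}$ denotes expectation when $\xi_0=(z,\alpha)$. We call $\xi$
\emph{transient} if $Z_n\to\infty$ a.s., and \emph{recurrent} if there is a
constant $r<\infty$ with $\liminf_{n\to\infty}Z_n\le r$ a.s.

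\subsection{Assumptions and results}

The assumptions are those of~\cite{dcmw}, with the same labels.

\begin{description}
\item[(B1)] $\cK(\alpha,S_0)=1$ for every $\alpha\in S$.
\item[(B2)] $\cK(\alpha,\ud\beta)=\kappa(\alpha,\beta)\,\ud\beta$ for a
 continuous function $\kappa:S^2\to\RP$.
\item[(B3)] For some $\delta>0$, we have
 $\cK(\alpha,[\delta,\pi/2])\ge\delta$ for every $\alpha\in S$.
\item[(B4)] $\cK$ has exactly one invariant probability measure, $\mu$.
\item[(B5)] The derivatives $\kappa':=\partial_\beta\kappa$ and
 $\kappa'':=\partial_\beta^2\kappa$ exist, are bounded on $S^2$, and are
 continuous in each variable.
\end{description}

In~\cite{dcmw}, (B2) is phrased as boundedness together with uniform
equicontinuity in each variable, which is equivalent since $S^2$ is compact. We
write $\cK f(\alpha):=\int_S\kappa(\alpha,\beta)f(\beta)\,\ud\beta$,
$\mu(f):=\int_S f\,\ud\mu$, and $\|f\|:=\sup_S|f|$. The measure $\mu$ has density
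$\varpi(\beta):=\int_S\kappa(\alpha,\beta)\,\mu(\ud\alpha)$, and under (B5) we
have $\varpi'(\beta)=\int_S\kappa'(\alpha,\beta)\,\mu(\ud\alpha)$. For $k=1,2$ set
\[
 \rho_k(\alpha):=\int_{S_0}\kappa(\alpha,\beta)\tan^k\beta\,\ud\beta,
 \qquad
 \bar\rho_k:=\mu(\rho_k)=\int_{S_0}\varpi(\beta)\tan^k\beta\,\ud\beta .
\]

The first theorem concerns reflections that are centred for every incoming
angle. It does not require (B5).

\begin{theorem}
\label{thm:strict}
Assume \textup{(B1)--(B4)} and $\rho_1\equiv0$, and put
$\gcs:=\bar\rho_2/(1+2\bar\rho_2)$. Then $\xi$ is recurrent for $0<\gamma<\gcs$
and transient for $\gcs<\gamma<1$.
\end{theorem}

In the second theorem the reflections are centred only on average.

\begin{theorem}
\label{thm:general}
Assume \textup{(B1)--(B5)} and $\bar\rho_1=0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a continuous $\psi:S\to\R$, unique up to an additive constant,
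with
\begin{equation}
\label{eq:psi}
 \psi-\cK\psi=2\rho_1 .
\end{equation}
If $\sup_{\alpha\in S}\|\cK^n(\alpha,\,\cdot\,)-\mu\|_{\mathrm{TV}}\to0$, then
one solution is the uniformly convergent series
\[
 \psi(\alpha)=2\sum_{n=0}^\infty\cK^n\rho_1(\alpha)
 =2\sum_{n=1}^\infty\int_{S_0}\cK^n(\alpha,\ud\beta)\tan\beta .
\]
\item Define
\begin{gather}
 A_1:=\int_{S_0}\psi(\beta)\varpi(\beta)\tan\beta\,\ud\beta,\qquad
 A_2:=\int_{S_0}\psi(\beta)\varpi'(\beta)\,\ud\beta,\nonumber\\
 a:=A_1+\bar\rho_2,\qquad b:=1+A_1-A_2+2\bar\rho_2 .\label{eq:ab}
\end{gather}
Then $a>0$, so that $\gc:=a/\max\{a,b\}$ lies in $(0,1]$.
\item The process $\xi$ is recurrent for $0<\gamma<\gc$ and transient for
$\gc<\gamma<1$. If $\gc<1$, it is also recurrent for $\gamma=\gc$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(a) Adding a constant to $\psi$ changes neither $A_1$ nor $A_2$, because
$\bar\rho_1=0$ and $\varpi(\pm\theta_0)=0$.

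(b) Theorem~\ref{thm:strict} is Theorem~3.2 of~\cite{dcmw}. Theorem~3.4
of~\cite{dcmw} asserts that $a\ge0$, assumes that $b\ge0$ and $\max\{a,b\}>0$,
and has threshold $(a/b)\wedge1$, which then equals our $\gc$. Thus
Theorem~\ref{thm:general} contains it and adds three things. It imposes no sign
condition. It excludes $\gc=0$, a possibility left open
in~\cite[Remark~3.5]{dcmw}. It also gives recurrence at $\gamma=\gc$, which
confirms, under (B5), the expectation in~\cite[Remarks~3.3(c)]{dcmw}; for
independent reflections compare~\cite{mvw}.
\end{remarks}

The following example is not used in the proofs. It shows that the other extreme
value, $\gc=1$, does occur, and that $b$ can be negative.

\begin{example}
Let $\theta_0=3\pi/8$, $0<h<\pi/8$, and $0\le\lambda\le1/(2h)$. Take a smooth,
even probability density $\varpi$ that is supported on the two intervals
$\pm\frac\pi4+[-h,h]$ and is symmetric on each about its centre. Take a
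continuous $u:S\to[-\frac12,\frac12]$ with $u(\pm\frac\pi4+s)=-\lambda s$ for
$|s|\le h$, and set
\[
 \kappa(\alpha,\beta):=\varpi(\beta)\bigl(1+u(\alpha)\sgn\beta\bigr).
\]
Then $\cK u=0$, so $\cK^2(\alpha,\,\cdot\,)$ has density $\varpi$ for every
$\alpha$, and (B1)--(B5) hold with $\bar\rho_1=0$. Here $\rho_1=mu$, where
$m:=\int\varpi(\beta)|\tan\beta|\,\ud\beta\ge\tan\frac\pi8$. Hence $\psi=2mu$, and
integration by parts gives $A_2=2m\lambda$. So $b-a=1+\bar\rho_2-2m\lambda$,
while $A_1$ and $\bar\rho_2$ are bounded uniformly in $h$ and $\lambda$. For small
$h$, therefore, one value of $\lambda$ gives $b=a$, and $\lambda=1/(2h)$ gives
$b<0$. In both cases $\xi$ is recurrent for every $\gamma\in(0,1)$.
\end{example}

\section{Proofs}
\label{sec:proofs}

Assumptions (B1)--(B4) are in force from now on. Fix
$\theta_1\in(\theta_0,\frac\pi2)$ and let $S_1:=[-\theta_1,\theta_1]$. Define the
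bounded function $t$ on $S$ by $t=\tan$ on $S_1$ and $t=0$ elsewhere, so that
$\rho_k=\cK(t^k)$ and $\bar\rho_k=\mu(t^k)$. We always write
\[
 \eps:=z^{\gamma-1}.
\]
The symbols $O$, $o$ and $\sim$ refer to $z\to\infty$, that is, to $\eps\to0$.
The bounds that they express are non-random and uniform in all angles.

\subsection{Estimates for a single flight}

\begin{lemma}
\label{lem:flight}
Let $\xi_0=(z,\alpha)$ with $z$ sufficiently large. Then, almost surely,
\begin{equation}
\label{eq:flight}
 \log\frac{Z_1}{z}
 =2\eps\,t(\beta_0)+2\eps^2\bigl[\gamma+(2\gamma-1)t(\beta_0)^2\bigr]+O(\eps^3),
 \qquad t(\alpha_1)=t(\beta_0)+O(\eps).
\end{equation}
For each bounded measurable $f:S\to\R$,
\begin{equation}
\label{eq:law}
 \Exp_{z,\alpha}f(\alpha_1)=\cK f(\alpha)+o(1).
\end{equation}
If \textup{(B5)} holds and $\cK'f(\alpha):=\int_S\kappa'(\alpha,v)f(v)\,\ud v$,
then
\begin{equation}
\label{eq:law+}
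 \Exp_{z,\alpha}f(\alpha_1)=\cK f(\alpha)-2\gamma\eps\,\cK'f(\alpha)+O(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
Consider the ray from $(z,z^\gamma)$ with outgoing angle $\beta\in S_1$, and put
$\phi:=\beta+\arctan(\gamma\eps)$. For small $\eps$ we have $|\phi|<\pi/2$, so
by~\eqref{eq:direction} the ray passes through the point $(w,-w^\gamma)$ of the
opposite branch precisely when
\begin{equation}
\label{eq:chord}
 w-z=(z^\gamma+w^\gamma)\tan\phi .
\end{equation}
With $w=ze^L$, this reads $F(L)=\eps\tan\phi$, where
\[
 F(L):=\frac{e^L-1}{1+e^{\gamma L}}=\frac L2+\frac{1-\gamma}{4}L^2+\cdots .
\]
Near $0$, the function $F$ has a smooth inverse
$G(s)=2s-2(1-\gamma)s^2+\cdots$. So for small $\eps$ the ray meets the opposite
branch, and by the strict convexity of $\dom$ this is the next collision.
By~\eqref{eq:incoming}, the values of $\log(Z_1/z)$ and $\alpha_1$ when
$\beta_0=\beta$ are
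\begin{align*}
 L(\eps,\beta)&=G\bigl(\eps\tan(\beta+\arctan(\gamma\eps))\bigr),\\
 \Theta(\eps,\beta)&=\beta+\arctan(\gamma\eps)
   +\arctan\bigl(\gamma\eps\,e^{(\gamma-1)L(\eps,\beta)}\bigr).
\end{align*}
These formulas define smooth functions on a compact rectangle
$[-\eps_0,\eps_0]\times S_1$, with $\eps_0>0$. Since
$\tan\phi=\tan\beta+\gamma\eps(1+\tan^2\beta)+O(\eps^2)$, Taylor's theorem in
$\eps$ gives
\begin{align*}
 L&=2\eps\tan\beta
   +2\eps^2\bigl[\gamma(1+\tan^2\beta)-(1-\gamma)\tan^2\beta\bigr]+O(\eps^3),\\
 \Theta&=\beta+2\gamma\eps+\eps^2R(\eps,\beta),
\end{align*}
with $R$ smooth. As $\beta_0\in S_0$, we have $\alpha_1\in S_1$ for small $\eps$,
and~\eqref{eq:flight} follows.

Moreover $\partial_\beta\Theta=1+O(\eps^2)$. So for small $\eps$, the map
$\Theta(\eps,\,\cdot\,)$ is a diffeomorphism of $S_1$ onto an interval $J$ with
$S_0\subset J\subset S$, and the density of $\alpha_1$ at $v\in J$ is
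\[
 \kappa\bigl(\alpha,v-2\gamma\eps+O(\eps^2)\bigr)\bigl(1+O(\eps^2)\bigr).
\]
This is $\kappa(\alpha,v)+o(1)$ by uniform continuity, and under (B5) it is
$\kappa(\alpha,v)-2\gamma\eps\kappa'(\alpha,v)+O(\eps^2)$. Outside $J$, the density
of $\alpha_1$ vanishes, as do $\kappa(\alpha,\,\cdot\,)$ and its derivative.
Integrating against $f$ gives~\eqref{eq:law} and~\eqref{eq:law+}.
\end{proof}

About the motion near the apex, we need to know only that the particle does not
stay there.

\begin{lemma}
\label{lem:escape}
From any initial state, $\limsup_{n\to\infty}Z_n=\infty$ a.s.
\end{lemma}

\begin{proof}
Fix $r>0$, and consider the ray from $(z,z^\gamma)$ with outgoing angle $\beta$,
for $(z,\beta)\in[0,r]\times[0,\theta_0]$. The boundary $x=|y|^{1/\gamma}$ is
$C^1$ and the ray points strictly inwards, so its point at some distance $s>0$
is interior to $\dom$. The same $s$ works for all nearby $(z,\beta)$, and by
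convexity those flights are longer than $s$. By compactness, the flight lengths
have a positive lower bound on $[0,r]\times[0,\theta_0]$. So does the horizontal
velocity $\sin\phi$, because $\theta(r)\le\phi\le\frac\pi2+\theta_0$.

Hence there is $c>0$ such that $Z_{n+1}\ge Z_n+c$ a.s.\ on
$\{Z_n\le r,\ \beta_n\ge0\}$. By (B3), the event $\beta_n\ge0$ has conditional
probability at least $\delta\wedge\frac12$ given the past. Fix an integer
$N>r/c$. From any state, $Z$ exceeds $r$ within $N$ steps with probability at
least $(\delta\wedge\frac12)^N$. By the Markov property, $Z_n>r$ infinitely
often, a.s.
\end{proof}

\subsection{The Lyapunov functions}

We first obtain $\psi$ and identify $4a$ as a variance.

\begin{lemma}
\label{lem:psi}
If $\bar\rho_1=0$, then the assertions of
Theorem~\ref{thm:general}\textup{(a)} hold, and $a>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poisson}, equation~\eqref{eq:psi} has exactly one bounded
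solution with $\mu(\psi)=0$, so every bounded solution differs from this one by
a constant. By (B2), $\psi=\cK(2t+\psi)$ is continuous. Also
$2\sum_{n<N}\cK^n\rho_1=\psi-\cK^N\psi$, and the total variation hypothesis gives
$\cK^N\psi\to\mu(\psi)=0$ uniformly. Since $\rho_1=\cK t$, this proves both forms
of the series.

Let $(\eta_n)$ be a stationary Markov chain with kernel $\cK$, and put
\[
 D_n:=2t(\eta_n)+\psi(\eta_n)-\psi(\eta_{n-1}).
\]
Because $\cK(2t+\psi)=\psi$,
\[
 \Exp D_n^2=\mu\bigl((2t+\psi)^2\bigr)-\mu(\psi^2)=4\bar\rho_2+4A_1=4a .
\]
If $a=0$, then every $D_n$ vanishes a.s., and summing gives
$\sum_{k=1}^n t(\eta_k)\le\|\psi\|$ a.s.\ for all $n$. But by (B1) and (B3) this
sum is at least $n\tan\delta$ with probability at least $\delta^n$. So $a>0$.
\end{proof}

In the setting of Theorem~\ref{thm:strict} we take $\psi=0$, read $A_1$, $A_2$
and $\cK'\psi$ as $0$, and again define $a$ and $b$ by~\eqref{eq:ab}. Then
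$\gc=\gcs$, and the two theorems can be treated together. Write
\[
 \cL f(z,\alpha):=\Exp_{z,\alpha}f(\xi_1)-f(z,\alpha),
\]
and set $\ell_0(z):=\log z$ and $\ell_\nu(z):=z^\nu/\nu$ for $\nu<0$. The next
result is the main computation.

\begin{proposition}
\label{prop:drift}
Assume the hypotheses of Theorem~\ref{thm:strict} or of
Theorem~\ref{thm:general}. For each $\nu\le0$ there is a bounded measurable
$\varphi:S\to\R$ such that the function
\begin{equation}
\label{eq:f}
 f_\nu(z,\alpha):=\ell_\nu(z)+z^{\nu+\gamma-1}\psi(\alpha)
   +z^{\nu+2\gamma-2}\varphi(\alpha), \qquad z>0,
\end{equation}
satisfies
\begin{equation}
\label{eq:drift}
 \cL f_\nu(z,\alpha)=2z^\nu\eps^2\bigl[\gamma b-a+\nu a+o(1)\bigr].
\end{equation}
Under \textup{(B5)}, the term $o(1)$ is $O(\eps)$.
\end{proposition}

\begin{proof}
For now let $\varphi$ be any bounded measurable function. Start from
$(z,\alpha)$ and put $L:=\log(Z_1/z)$, which is $O(\eps)$ by~\eqref{eq:flight}.
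Then
\begin{align*}
 \ell_\nu(Z_1)-\ell_\nu(z)&=z^\nu\bigl[L+\tfrac\nu2L^2+O(\eps^3)\bigr],\\
 Z_1^{\nu+\gamma-1}&=z^\nu\bigl[\eps+(\nu+\gamma-1)\eps L+O(\eps^3)\bigr],\\
 Z_1^{\nu+2\gamma-2}&=z^\nu\bigl[\eps^2+O(\eps^3)\bigr].
\end{align*}
Substitute~\eqref{eq:flight} for $L$, and replace $t(\beta_0)$ by $t(\alpha_1)$ in
the terms of order $\eps^2$. This gives
\begin{equation}
\label{eq:pathwise}
\begin{split}
 z^{-\nu}\bigl[f_\nu(\xi_1)-f_\nu(z,\alpha)\bigr]
 &=\eps\bigl[2t(\beta_0)+\psi(\alpha_1)-\psi(\alpha)\bigr]\\
 &\quad+\eps^2\bigl[2q(\alpha_1)+\varphi(\alpha_1)-\varphi(\alpha)\bigr]+O(\eps^3),
\end{split}
\end{equation}
where $q$ is the bounded function
\[
 q:=\gamma+(\nu+2\gamma-1)\,t^2+(\nu+\gamma-1)\,t\psi .
\]
Now take expectations on the right of~\eqref{eq:pathwise}. In the setting of
Theorem~\ref{thm:strict}, the first bracket has mean $2\rho_1(\alpha)=0$. In the
setting of Theorem~\ref{thm:general}, its mean is
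$-2\gamma\eps\,\cK'\psi(\alpha)+O(\eps^2)$, by~\eqref{eq:law+}
and~\eqref{eq:psi}. To the second bracket we apply~\eqref{eq:law},
or~\eqref{eq:law+} if (B5) holds. With $g:=\cK q-\gamma\cK'\psi$, we obtain
\[
 \cL f_\nu(z,\alpha)
 =z^\nu\eps^2\bigl[2g(\alpha)+\cK\varphi(\alpha)-\varphi(\alpha)+o(1)\bigr],
\]
where $o(1)$ is $O(\eps)$ under (B5). The function $g$ is bounded and does not
involve $\varphi$. By Lemma~\ref{lem:poisson} we may choose $\varphi$ with
$\varphi-\cK\varphi=2g-2\mu(g)$, and the last bracket becomes $2\mu(g)+o(1)$.
Finally, $\mu(\cK q)=\mu(q)$ by invariance and $\mu(\cK'\psi)=A_2$ by Fubini's
theorem, so
\[
 \mu(g)=\gamma+(\nu+2\gamma-1)\bar\rho_2+(\nu+\gamma-1)A_1-\gamma A_2
 =\gamma b-a+\nu a. \qedhere
\]
\end{proof}

\subsection{Recurrence classification}

\begin{proof}[Proof of Theorems~\ref{thm:strict} and~\ref{thm:general}]
Parts (a) and (b) of Theorem~\ref{thm:general} are Lemma~\ref{lem:psi}. Since
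$a>0$ and $0<\gamma<1$, the number $\gamma b-a$ has the same sign as
$\gamma-\gc$. In each of the three cases we apply Lemma~\ref{lem:criteria}.

If $\gamma<\gc$, then~\eqref{eq:drift} gives $\cL f_0<0$ for large $z$. Since
$f_0\sim\log z$, the process is recurrent.

If $\gamma>\gc$, choose $\nu<0$ with $\gamma b-a+\nu a>0$. Then $\cL(-f_\nu)<0$
for large $z$. Since $-f_\nu\sim z^\nu/|\nu|$, the process is transient.

If $\gamma=\gc$ and (B5) holds, take $\nu=(\gamma-1)/2$, so that
$z^\nu=\eps^{1/2}$. Then
\[
 \cL(f_0+f_\nu)=2\nu a\,\eps^{5/2}+O(\eps^3),
\]
which is negative for large $z$. Since $f_0+f_\nu\sim\log z$, the process is
recurrent.
\end{proof}

\begin{remark}
The case $\bar\rho_1\ne0$, which is~\cite[Proposition~3.1]{dcmw}, follows from
the first-order term of the same expansion. In~\eqref{eq:f}, take $\varphi=0$ and
let $\psi$ be a bounded solution of $\psi-\cK\psi=2\rho_1-2\bar\rho_1$. The
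identity~\eqref{eq:pathwise} holds for any bounded $\psi$, and
with~\eqref{eq:law} it gives $\cL f_\nu=2z^\nu\eps\,[\bar\rho_1+o(1)]$. So $f_0$
shows recurrence if $\bar\rho_1<0$, and $-f_{-1}$ shows transience if
$\bar\rho_1>0$.
\end{remark}

\appendix

\section{The Poisson equation}
\label{sec:poisson}

Let $M_0$ be the Banach space of bounded measurable functions $f:S\to\R$ with
$\mu(f)=0$, under the supremum norm. Since $\mu$ is invariant, $\cK$ maps $M_0$
into itself.

\begin{lemma}
\label{lem:poisson}
Under \textup{(B2)} and \textup{(B4)}, the operator $I-\cK$ is invertible on
$M_0$.
\end{lemma}

\begin{proof}
Let $P_N:=\frac1N\sum_{k=1}^N\cK^k$. The measure $P_N(\alpha,\,\cdot\,)$ has a
density $p_{N,\alpha}$ that is a mixture of the functions
$\kappa(\alpha',\,\cdot\,)$, $\alpha'\in S$. These densities are therefore
uniformly bounded and equicontinuous. We claim that, for some $N$,
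\begin{equation}
\label{eq:half}
 \sup_{\alpha\in S}\int_S|p_{N,\alpha}(\beta)-\varpi(\beta)|\,\ud\beta\le\tfrac12 .
\end{equation}
If not, choose for each $N$ an $\alpha$ for which the integral exceeds $\frac12$.
By the Arzel\`a--Ascoli theorem, a subsequence of the chosen densities converges
uniformly to a probability density $p$, and $\int_S|p-\varpi|\ge\frac12$. For
bounded measurable $f$ we have $\|P_N\cK f-P_Nf\|\le2\|f\|/N$, so
$\int_S p\,\cK f=\int_S pf$. Thus $p$ is a second invariant density, contrary
to (B4).

By~\eqref{eq:half}, $\|P_Nf\|\le\frac12\|f\|$ for $f\in M_0$. So $I-P_N$ is
invertible on $M_0$, with inverse $\sum_{n\ge0}P_N^n$. The polynomial
$1-\frac1N\sum_{k=1}^Nx^k$ vanishes at $x=1$, so
$I-P_N=(I-\cK)Q=Q(I-\cK)$ for some polynomial $Q$ in $\cK$. Hence $I-\cK$ is
invertible too.
\end{proof}

\section{Supermartingale criteria}
\label{sec:criteria}

We use two properties of the billiards chain here: Lemma~\ref{lem:escape}, and
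the fact that $Z_1\ge Z_0/2$ a.s.\ when $Z_0$ is large, which follows
from~\eqref{eq:flight}.

\begin{lemma}
\label{lem:criteria}
Let $f:(0,\infty)\times S\to\R$ be measurable, with $\cL f(z,\alpha)\le0$ for all
sufficiently large $z$ and all $\alpha\in S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f(z,\alpha)\sim\log z$, then $\xi$ is recurrent.
\item If $f(z,\alpha)\sim Cz^\nu$ with $C>0$ and $\nu<0$, then $\xi$ is transient.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r>2$ so large that $\cL f\le0$ and $Z_1\ge z/2$ a.s.\ from every state
with $z>r$, and that $f$ is within a factor $2$ of its asymptotic equivalent for
$z\ge r/2$.

(a) Start from $z>r$ and let $\tau:=\inf\{n:Z_n\le r\}$. Then
$f(\xi_{n\wedge\tau})$ is a non-negative supermartingale, so its paths are a.s.\
bounded. By Lemma~\ref{lem:escape} they are a.s.\ unbounded on $\{\tau=\infty\}$.
Hence $\tau<\infty$ a.s.\ from every initial state, and the Markov property gives
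$\liminf_{n\to\infty}Z_n\le r$ a.s.

(b) Let $m>0$ be the infimum of $f$ over $[r/2,r]\times S$. Put $\tilde f:=m$ for
$z\le r$ and $\tilde f:=f\wedge m$ for $z\ge r/2$; the two definitions agree where
both apply. We have $\cL\tilde f\le0$ for $z\le r$ because $\tilde f\le m$, and for
$z>r$ because $\Exp_{z,\alpha}\tilde f(\xi_1)\le m\wedge\Exp_{z,\alpha}f(\xi_1)$.
So $\tilde f(\xi_n)$ is a non-negative supermartingale and converges a.s. By
Lemma~\ref{lem:escape} its limit is $0$. Since $\tilde f$ is bounded away from $0$
on bounded sets, $Z_n\to\infty$ a.s.
\end{proof}

\end{document}
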